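\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bR}{\overline{\R}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Jop}{\mathcal{J}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Essentially singular limits via a commutator estimate]{Essentially singular limits of Jacobi operators\\ via a commutator estimate}
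\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Jacobi operators $J(\lambda)$ whose off-diagonal entries grow like $n^\alpha$ and whose diagonal entries grow like $\lambda n^\beta$, with $\beta>\alpha$. For $\alpha>4/3$, Fischer, Burgarth and Lonigro proved that every positive sequence $\lambda_j\to0$ has a subsequence along which $J(\lambda_j)$ tends to a self-adjoint extension of $J(0)$ in the strong resolvent sense, and that all extensions occur. Their proof rests on a discrete turning point analysis. We give a short proof in which this analysis is replaced by one summation by parts, against a multiplier chosen so that $\lambda$ cancels exactly. The argument yields norm resolvent convergence and covers all $\alpha>1$, which settles a question left open by these authors. Their result on higher-order squeezing operators follows as well, again with convergence in norm.
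\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords}: Jacobi operators; Self-adjoint extensions; Norm resolvent convergence; Positive commutators; Higher-order squeezing.\\
2020 \textit{Mathematics Subject Classification}. 47B36, 47B25, 81Q10.}

\section{Introduction}

A symmetric operator with many self-adjoint extensions can often be made essentially self-adjoint by adding a confining term. One may then ask which extensions reappear as that term is switched off. Fischer, Burgarth and Lonigro~\cite{FBL} answered this question for the Jacobi matrices
\begin{equation}\label{eq:matrix}
\Jop(\lambda)=\begin{pmatrix}
\lambda f_0&a_0&&\\
a_0&\lambda f_1&a_1&\\
&a_1&\lambda f_2&\ddots\\
&&\ddots&\ddots
\end{pmatrix},\qquad a_n\sim n^\alpha,\quad f_n\sim n^\beta,
\end{equation}
with sufficiently regular coefficients and $\beta>\alpha>4/3$. As $\lambda\downarrow0$, limits always exist along subsequences, and they are exactly the self-adjoint extensions of the operator at $\lambda=0$. They named this an \emph{essentially singular limit}.

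The difficulty is one of compactness: mass must be prevented from escaping to $n=\infty$ as $\lambda\downarrow0$. In this paper we obtain compactness from the inequality
\[
\sum_n n^s|u_n|^2\le C\,\|u\|\bigl(\|\Jop(\lambda)u\|+\|u\|\bigr),\qquad 0<s<\alpha-1,
\]
valid for finitely supported $u$ with a constant independent of $\lambda$ (Theorem~\ref{thm:estimate}). Its proof takes less than a page and involves only finite sums. The main theorem of~\cite{FBL} then follows, in a stronger form, from textbook operator theory (Theorem~\ref{thm:main}). No result of~\cite{FBL} is used.

\subsection{Previous results}

To our knowledge, the only earlier proof is the original one. There, compactness comes from a pointwise bound of order $n^{-\alpha/2+1/6}$ on square-summable solutions of the eigenvalue recurrence, uniform in small $\lambda$ \cite[Theorem~2.8]{FBL}. That bound is obtained by matching estimates on three $\lambda$-dependent regions. These are treated, respectively, with Tur\'an determinants, with the Airy asymptotics of~\cite{GBV,FK}, and with a Poincar\'e--Perron theorem and a Riccati recursion. The bound is square-summable only for $\alpha>4/3$, and the range $1<\alpha\le4/3$ is left open in \cite[Section~4.7]{FBL}. The present proof needs none of these tools, and it also dispenses with Weyl functions, dissipative extensions and analytic perturbation theory. We do keep one idea from~\cite{FBL}: a prescribed extension is reached by tuning $\lambda$ so that one of its eigenvalues stays in the spectrum.

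Commutator methods for Jacobi matrices go back to Putnam~\cite{Putnam} and Dombrowski~\cite{Dombrowski}, and are akin to the estimates of Morawetz~\cite{Morawetz} and Mourre~\cite{Mourre}. Closest to our computation is the work of \'Swiderski~\cite{Swiderski}, which is based on the commutator with an antisymmetric tridiagonal matrix whose weights can be chosen freely. Its main theorem excludes eigenvalues when the diagonal entries $b_n$ satisfy $\limsup|b_n|/a_n<2$, a condition that fails here for every $\lambda>0$. We use a matrix of the same type, but divide by $f_n$ before commuting. This is the step that removes $\lambda$. The passage from uniform tail bounds to compactness in operator norm (Lemma~\ref{lem:compact}) is a standard argument on collectively compact sets~\cite{AP}.

\subsection{Connection with higher-order squeezing}

The motivating example in~\cite{FBL} is the operator $(a^\dagger)^k+a^k$ of quantum optics. For $k\ge3$ it is not essentially self-adjoint on the span of the Fock states, but it becomes so after a sufficiently high power of the number operator is added~\cite{FBL0}; see~\cite{Teretenkov} for the semiclassical dynamics of its extensions. The regularized operator is a direct sum of $k$ matrices of the form~\eqref{eq:matrix}, so our result carries over to it.

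\subsection{Outline}

Section~\ref{sec:main} contains the assumptions and statements. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from the weighted estimate. The estimate is proved in Section~\ref{sec:estimate}, by an argument independent of Section~\ref{sec:proof}. Section~\ref{sec:squeezing} treats the squeezing operators.

\section{Setting and main results}\label{sec:main}

\subsection{Jacobi operators with a small diagonal term}

Let $\N=\{0,1,2,\dots\}$, let $(e_n)_{n\in\N}$ be the standard basis of $\ell^2(\N)$, and let $\ell_0(\N)$ be its linear span. Scalar products are antilinear in the first argument. Any quantity with subscript $-1$ is zero.

The following notion is the usual normalized form of regular variation for sequences~\cite{GS}.

\begin{definition}\label{def:index}
A real sequence $(x_n)$ has \emph{index} $\sigma\in\R$ if it is eventually positive and
\[
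\frac{x_{n+1}}{x_n}=1+\frac{\sigma}{n}+o\Bigl(\frac1n\Bigr)\qquad(n\to\infty).
\]
\end{definition}

Indices add under products and change sign under reciprocals. The index is unchanged by a shift of $n$, and by adding another sequence of the same index. Taking logarithms and summing shows that a sequence of index $\sigma$ satisfies $x_n=n^{\sigma+o(1)}$.

The next hypothesis is in force throughout.

\begin{hypothesis}\label{hyp}
The sequences $(a_n)_{n\in\N}$ and $(f_n)_{n\in\N}$ have indices $\alpha$ and $\beta$, where $\beta>\alpha>1$. Moreover, $a_n>0$ and $f_n\ge0$ for every $n$.
\end{hypothesis}

\begin{remark}\label{rem:hyp}
A sequence of the form $n^\sigma(1+c/n+O(n^{-2}))$ has index $\sigma$. Hence Hypothesis~\ref{hyp} is implied by \cite[Hypothesis~2.2]{FBL}, which requires such expansions for $a_n$ and $f_n$, the inequalities $\beta>\alpha>4/3$, and a bound on the variation of $f_n/a_n$.
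\end{remark}

\begin{definition}
For $\lambda\ge0$ and any complex sequence $u$, put
\[
(\Jop(\lambda)u)_n=a_nu_{n+1}+\lambda f_nu_n+a_{n-1}u_{n-1},\qquad n\in\N.
\]
We write $J(\lambda)$ for the closure in $\ell^2(\N)$ of the symmetric operator $\Jop(\lambda)|_{\ell_0(\N)}$, and $F$ for the self-adjoint operator of multiplication by $(f_n)$.
\end{definition}

Thus $F\ge0$, the space $\ell_0(\N)$ is a core for $F$, and $J(\lambda)=J(0)+\lambda F$ on $\ell_0(\N)$.

\begin{proposition}[cf.\ Lemmas~\ref{lem:zero} and~\ref{lem:positive}]
For $\lambda>0$ the operator $J(\lambda)$ is self-adjoint. The operator $J(0)$ has deficiency indices $(1,1)$, so its self-adjoint extensions form a family $J_t$, $t\in\bR=\R\cup\{\infty\}$.
\end{proposition}

The labeling is the one used in~\cite{FBL}, and is recalled in Proposition~\ref{prop:weyl}. Self-adjoint operators $S_j$ converge to a self-adjoint $S$ in the \emph{norm resolvent sense} if $\|(S_j-\iu)^{-1}-(S-\iu)^{-1}\|\to0$. This implies strong resolvent convergence. By Remark~\ref{rem:hyp}, our main result therefore contains \cite[Theorem~2.7]{FBL}.

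\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}[(i)]
\item Every sequence of positive numbers tending to zero has a subsequence $(\lambda_j)$ such that $J(\lambda_j)\to J_t$ in the norm resolvent sense for some $t\in\bR$.
\item For every $t\in\bR$ there are positive numbers $\lambda_j\to0$ such that $J(\lambda_j)\to J_t$ in the norm resolvent sense.
\end{enumerate}
All these operators have discrete spectrum, and along the sequences in (i) and (ii) the eigenvalues converge with multiplicity: if $x<y$ are real numbers outside $\sigma(J_t)$, then $J(\lambda_j)$ and $J_t$ have equally many eigenvalues in $(x,y)$ for large $j$. In particular, $E\in\sigma(J_t)$ if and only if $E=\lim_jE_j$ for some $E_j\in\sigma(J(\lambda_j))$.
\end{theorem}

The proof, given in Section~\ref{sec:proof}, rests on the following estimate.

\begin{theorem}\label{thm:estimate}
Assume Hypothesis~\ref{hyp} and let $0<s<\alpha-1$. There is $C>0$ such that
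\begin{equation}\label{eq:estimate}
\sum_{n=0}^\infty n^s|u_n|^2\le C\,\|u\|\bigl(\|J(\lambda)u\|+\|u\|\bigr)
\end{equation}
for all $\lambda\ge0$ and all $u\in\dom(J(\lambda))$.
\end{theorem}

\subsection{Application to higher-order squeezing operators}

Let $(\phi_n)_{n\in\N}$ be the Fock basis of $L^2(\R)$, so that $a\phi_n=\sqrt n\,\phi_{n-1}$ and $a^\dagger\phi_n=\sqrt{n+1}\,\phi_{n+1}$. For positive integers $k,h$ and $K\ge0$, let $A_{k,h}(K)$ be the closure of
\[
(a^\dagger)^k+a^k+K(a^\dagger a)^h
\]
on the span of the $\phi_n$. For $0\le m<k$ this expression preserves the span of $(\phi_{m+nk})_{n\in\N}$. Denoting the closure of its restriction by $A^{(m)}(K)$, we have $A_{k,h}(K)=\bigoplus_{m=0}^{k-1}A^{(m)}(K)$. The next statement is \cite[Theorem~2.11]{FBL}, with norm in place of strong convergence.

\begin{corollary}\label{cor:squeezing}
Let $k\ge3$ and $2h>k$.
\begin{enumerate}[(i)]
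\item Every sequence of positive numbers tending to zero has a subsequence $(K_j)$ such that $A_{k,h}(K_j)\to\bigoplus_mS_m$ in the norm resolvent sense, where each $S_m$ is a self-adjoint extension of $A^{(m)}(0)$.
\item For any fixed $m$, every self-adjoint extension of $A^{(m)}(0)$ is the $m$th summand of such a limit.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part (i) will follow from the relative compactness of the resolvents (Lemma~\ref{lem:compact}). Part (ii) needs two more facts: an extension $J_t$ is determined by any one of its eigenvalues (Lemma~\ref{lem:zero}), and every real number is an eigenvalue of $J(\lambda)$ for arbitrarily small $\lambda$ (Lemma~\ref{lem:positive}).

\subsection{Preliminaries}

For $z\in\C$, let $P(z)$ and $Q(z)$ be the solutions of
\begin{equation}\label{eq:recurrence}
a_nu_{n+1}+a_{n-1}u_{n-1}=zu_n,\qquad n\ge1,
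\end{equation}
with $(u_0,u_1)=(1,z/a_0)$ and $(u_0,u_1)=(0,1/a_0)$, respectively. The solutions of $\Jop(0)u=zu$ are the multiples of $P(z)$, and $(\Jop(0)-z)Q(z)=e_0$. We recall two classical results.

\begin{proposition}[Limit circle case; {\cite[Theorem~3]{Simon}, \cite[Chapter~16]{Schmudgen}}]\label{prop:weyl}
If $P(0)$ and $Q(0)$ are square-summable, then so are $P(z)$ and $Q(z)$ for all $z\in\C$, and $J(0)$ has deficiency indices $(1,1)$. Its self-adjoint extensions are then the restrictions $J_t$ of $\Jop(0)$ to
\[
\dom(J_t)=\dom(J(0))\dotplus\C\bigl(Q(0)+tP(0)\bigr)\quad(t\in\R),\qquad
\dom(J_\infty)=\dom(J(0))\dotplus\C P(0).
\]
\end{proposition}

\begin{proposition}[von Neumann; {\cite[Chapter~13]{Schmudgen}}]\label{prop:cayley}
Let $T$ be a densely defined closed symmetric operator. If $U$ is unitary and $U(T-\iu)u=(T+\iu)u$ for all $u$ in a core of $T$, then $U=1+2\iu(S-\iu)^{-1}$ for some self-adjoint extension $S$ of $T$.
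\end{proposition}

Theorem~\ref{thm:estimate} enters only through the following consequence. Fix $s\in(0,\alpha-1)$, and let $\Pi_N$ be the orthogonal projection onto the span of $e_0,\dots,e_{N-1}$. Since $\|(J(\lambda)\pm\iu)u\|^2=\|J(\lambda)u\|^2+\|u\|^2$, estimate~\eqref{eq:estimate} gives
\begin{equation}\label{eq:tail}
\|(1-\Pi_N)u\|\le\eta_N\|(J(\lambda)\pm\iu)u\|,\qquad \eta_N=\sqrt{2C}\,N^{-s/2}\to0,
\end{equation}
for all $\lambda\ge0$ and $u\in\dom(J(\lambda))$. In particular, the embedding of $\dom(J(\lambda))$, with its graph norm, into $\ell^2(\N)$ is a norm limit of finite-rank maps. It is therefore compact.

\subsection{Spectral properties of the operators \texorpdfstring{$J(\lambda)$}{J}}

The first lemma is classical; we include the short proof.

\begin{lemma}\label{lem:zero}
The operator $J(0)$ has deficiency indices $(1,1)$, and each $J_t$ has compact resolvent. If $J_t$ and $J_{t'}$ have a common eigenvalue, then $J_t=J_{t'}$.
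\end{lemma}

\begin{proof}
For $z=0$, equation~\eqref{eq:recurrence} reads $u_{n+1}=-(a_{n-1}/a_n)u_{n-1}$. So each of the sequences $(|u_{2n}|^2)_n$ and $(|u_{2n+1}|^2)_n$ either vanishes or has index $-\alpha<-1$. Both are summable, and Proposition~\ref{prop:weyl} applies. The space $\dom(J(0))$ is compactly embedded in $\ell^2(\N)$ and has codimension one in $\dom(J_t)$. Hence $\dom(J_t)$ is compactly embedded too, that is, $J_t$ has compact resolvent.

Let $E$ be an eigenvalue of $J_t$, so that $P(E)\in\dom(J_t)$. The identity
\[
\langle(J(0)-E)v,Q(E)\rangle=\langle v,e_0\rangle
\]
holds for $v\in\ell_0(\N)$, and extends to $v\in\dom(J(0))$ because $Q(E)\in\ell^2(\N)$. For $v=P(E)$ it would read $0=1$, so $P(E)\notin\dom(J(0))$. Consequently $\dom(J_t)=\dom(J(0))\dotplus\C P(E)$, and $E$ determines $J_t$.
\end{proof}

\begin{lemma}\label{lem:positive}
For $\lambda>0$, the operator $J(\lambda)$ is self-adjoint on $\dom(F)$, is bounded below, and has compact resolvent. For every $E\in\R$ and $\delta>0$ there is $\lambda\in(0,\delta)$ with $E\in\sigma(J(\lambda))$.
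\end{lemma}

\begin{proof}
Since $(a_{n-1}^2+a_n^2)/f_n^2\to0$, for each $\lambda>0$ there is $C_\lambda$ such that
\[
\|J(0)u\|^2\le2\sum_n(a_{n-1}^2+a_n^2)|u_n|^2\le\tfrac14\|\lambda Fu\|^2+C_\lambda\|u\|^2,\qquad u\in\ell_0(\N).
\]
So $J(0)$ is bounded relative to $\lambda F\ge0$, with relative bound less than one. By the Kato--Rellich theorem \cite[Theorem~X.12]{RS}, the sum $J(0)+\lambda F$ is self-adjoint on $\dom(F)$, is bounded below, and has $\ell_0(\N)$ as a core. It thus equals $J(\lambda)$. The resolvent is compact by~\eqref{eq:tail}. The eigenvalues $E^{(0)}(\lambda)\le E^{(1)}(\lambda)\le\cdots$ therefore tend to $+\infty$, and are given by the min--max principle \cite[Section~XIII.1]{RS}:
\[
E^{(l)}(\lambda)=\min_{\substack{V\subset\dom(F)\\ \dim V=l+1}}\ \max_{\substack{u\in V\\ \|u\|=1}}\langle u,J(\lambda)u\rangle .
\]

\emph{Each $E^{(l)}$ is continuous on $(0,\infty)$.} Fix $\kappa>0$, and choose $c$ with $J(\kappa)+c\ge0$. For $\kappa<\lambda\le\mu$, the decomposition $J(\lambda)+c=(J(\kappa)+c)+(\lambda-\kappa)F$ into nonnegative terms gives
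\[
J(\lambda)+c\le J(\mu)+c\le\frac{\mu-\kappa}{\lambda-\kappa}\,\bigl(J(\lambda)+c\bigr).
\]
By min--max, the same inequalities hold with $E^{(l)}$ in place of $J$. This proves continuity on $(\kappa,\infty)$.

\emph{Each $E^{(l)}(\lambda)$ tends to $-\infty$ as $\lambda\downarrow0$.} The vectors $v_m=(e_{3m}-e_{3m+1})/\sqrt2$ are orthonormal, and
\[
\langle v_m,J(\lambda)v_{m'}\rangle=\Bigl(-a_{3m}+\frac\lambda2(f_{3m}+f_{3m+1})\Bigr)\delta_{mm'}.
\]
Taking for $V$ the span of $v_L,\dots,v_{L+l}$ yields $\limsup_{\lambda\downarrow0}E^{(l)}(\lambda)\le-\inf_{m\ge L}a_{3m}$. Now let $L\to\infty$.

Finally, given $E$ and $\delta$, choose $l$ with $E^{(l)}(\delta)>E$. The intermediate value theorem provides $\lambda\in(0,\delta)$ with $E^{(l)}(\lambda)=E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:compact}
The resolvents $R(\lambda)=(J(\lambda)-\iu)^{-1}$, $\lambda>0$, form a relatively compact set in the operator norm.
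\end{lemma}

\begin{proof}
We have $R(\lambda)^*=(J(\lambda)+\iu)^{-1}$. Using~\eqref{eq:tail} with both signs, we get
\[
\|R(\lambda)-\Pi_NR(\lambda)\Pi_N\|\le\|(1-\Pi_N)R(\lambda)\|+\|(1-\Pi_N)R(\lambda)^*\|\le2\eta_N
\]
for all $\lambda>0$. For fixed $N$, the operators $\Pi_NR(\lambda)\Pi_N$ lie in the unit ball of a finite-dimensional space. As $\eta_N\to0$, the set of resolvents is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (i).} By Lemma~\ref{lem:compact}, there is a subsequence $(\lambda_j)$ along which $R(\lambda_j)$ converges in norm. The Cayley transforms $U_j=1+2\iu R(\lambda_j)$ are unitary, and hence so is their norm limit $U$. For $u\in\ell_0(\N)$ we have
\[
U_j(J(\lambda_j)-\iu)u=(J(\lambda_j)+\iu)u,\qquad J(\lambda_j)u=J(0)u+\lambda_jFu\to J(0)u.
\]
Thus $U(J(0)-\iu)u=(J(0)+\iu)u$. Proposition~\ref{prop:cayley} gives $t\in\bR$ with $U=1+2\iu(J_t-\iu)^{-1}$, which means that $R(\lambda_j)\to(J_t-\iu)^{-1}$ in norm.

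\emph{Convergence of eigenvalues.} The spectra are discrete by Lemmas~\ref{lem:zero} and~\ref{lem:positive}. Whenever $J(\lambda_j)\to J_t$ in the norm resolvent sense and $x,y\notin\sigma(J_t)$, the spectral projections for the interval $(x,y)$ converge in norm \cite[Theorem~VIII.23]{RS}. Orthogonal projections at distance less than one have equal rank, so the numbers of eigenvalues in $(x,y)$ eventually agree. Applying this to arbitrarily small intervals around $E$ gives the last assertion of the theorem.

\emph{Part (ii).} By Lemma~\ref{lem:zero}, $J_t$ has an eigenvalue $E$. By Lemma~\ref{lem:positive}, there are positive $\lambda_j\to0$ with $E\in\sigma(J(\lambda_j))$ for all $j$. By part (i), after passing to a subsequence, $J(\lambda_j)$ converges in the norm resolvent sense to some $J_{t'}$. Convergence of eigenvalues gives $E\in\sigma(J_{t'})$, and Lemma~\ref{lem:zero} gives $J_{t'}=J_t$.
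\end{proof}

\section{The weighted estimate}\label{sec:estimate}

\subsection{Heuristics and structure of the proof}

Formally, $F^{-1}J(\lambda)=F^{-1}J(0)+\lambda$. After division by $F$, the coupling is thus a multiple of the identity, and does not contribute to commutators. This suggests pairing $J(\lambda)u$ with $Mu=F^{-1}Bu$, where $B$ is a real antisymmetric tridiagonal matrix. We choose the entries of $B$ to grow slightly more slowly than $f_n$. This makes $M$ bounded, and it also makes the remaining term $\Real\langle Mu,J(0)u\rangle$ positive at large $n$.

\subsection{Proof of Theorem~\ref{thm:estimate}}

\begin{proof}
Since $\ell_0(\N)$ is a core for $J(\lambda)$, Fatou's lemma reduces~\eqref{eq:estimate} to the case $u\in\ell_0(\N)$. All sums below are then finite.

\emph{Step 1: the multiplier.} Fix $\varepsilon$ with $0<\varepsilon<\min\{\beta-\alpha,\ \alpha-1-s\}$, and $n_0\ge1$ such that $f_n>0$ for $n\ge n_0$. Put
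\[
p_n=n^{\beta-\alpha-\varepsilon},\quad g_n=1/f_n\quad(n\ge n_0),\qquad\qquad p_n=g_n=0\quad(n<n_0).
\]
The sequence $(p_n)$ is nondecreasing. Define
\[
(Bu)_n=p_na_nu_{n+1}-p_{n-1}a_{n-1}u_{n-1},\qquad (Mu)_n=g_n(Bu)_n .
\]
The coefficients $g_np_na_n$ and $g_np_{n-1}a_{n-1}$ have index $-\varepsilon$, so $M$ is bounded on $\ell^2(\N)$. Since $(Bu)_n=0$ for $n<n_0$, we have $FMu=Bu$. The matrix of $B$ is real and antisymmetric, so $\Real\langle Mu,Fu\rangle=\Real\langle Bu,u\rangle=0$. Therefore
\begin{equation}\label{eq:cancel}
\Real\langle Mu,J(\lambda)u\rangle=\Real\langle Mu,J(0)u\rangle\qquad\text{for every }\lambda\ge0 .
\end{equation}

\emph{Step 2: summation by parts.} For $p,q\in\R$ and $x,y\in\C$, expanding both sides shows that
\[
2\Real\bigl[\overline{(px-qy)}\,(x+y)\bigr]=(p+q)\bigl(|x|^2-|y|^2\bigr)+(p-q)|x+y|^2 .
\]
Take $p=p_n$, $q=p_{n-1}$, $x=a_nu_{n+1}$ and $y=a_{n-1}u_{n-1}$, so that the last term is nonnegative. Multiply by $g_n$ and sum over $n$. With $\theta_n=g_n(p_n+p_{n-1})$, we obtain
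\begin{equation}\label{eq:positive}
2\Real\langle Mu,J(0)u\rangle\ge\sum_n\theta_n\bigl(a_n^2|u_{n+1}|^2-a_{n-1}^2|u_{n-1}|^2\bigr)=\sum_nw_n|u_n|^2,
\end{equation}
where
\[
w_n=\theta_{n-1}a_{n-1}^2-\theta_{n+1}a_n^2 .
\]

\emph{Step 3: growth of the weight.} The sequence $(\theta_n)$ has index $-\alpha-\varepsilon$. Hence
\[
\frac{\theta_{n+1}}{\theta_{n-1}}\cdot\frac{a_n^2}{a_{n-1}^2}
=1-\frac{2(\alpha+\varepsilon)}{n}+\frac{2\alpha}{n}+o\Bigl(\frac1n\Bigr)
=1-\frac{2\varepsilon+o(1)}{n},
\]
and so
\[
w_n=\theta_{n-1}a_{n-1}^2\,\frac{2\varepsilon+o(1)}{n}=n^{\alpha-1-\varepsilon+o(1)} .
\]
As $\alpha-1-\varepsilon>s$, there is $C_0\ge0$ with $n^s\le w_n+C_0$ for all $n\in\N$. By~\eqref{eq:cancel} and~\eqref{eq:positive},
\[
\sum_nn^s|u_n|^2\le2\Real\langle Mu,J(\lambda)u\rangle+C_0\|u\|^2\le2\|M\|\,\|u\|\,\|J(\lambda)u\|+C_0\|u\|^2 .
\]
Neither $M$ nor $C_0$ depends on $\lambda$, so this proves~\eqref{eq:estimate}.
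\end{proof}

\subsection{Discussion of the bound}

Estimate~\eqref{eq:estimate} controls a weighted sum, which is all that compactness requires. We do not recover the pointwise bound of \cite[Theorem~2.8]{FBL}. That bound has to accommodate the peak of a solution near the turning point $\lambda f_n\approx2a_n$, which is the source of the factor $n^{1/6}$ and of the restriction $\alpha>4/3$.

The threshold $\alpha>1$ cannot be lowered. If $a_n\sim n^\alpha$ with $\alpha\le1$, then $\sum_n1/a_n=\infty$, and $J(0)$ is already self-adjoint by Carleman's criterion~\cite{Simon}.

\section{Proofs regarding higher-order squeezing}\label{sec:squeezing}

\begin{proof}[Proof of Corollary~\ref{cor:squeezing}]
In the basis $(\phi_{m+nk})_{n\in\N}$, the operator $A^{(m)}(K)$ is the Jacobi operator $J(K)$ with
\[
a_n=\prod_{r=1}^k(m+nk+r)^{1/2},\qquad f_n=(m+nk)^h .
\]
These sequences have indices $k/2>1$ and $h>k/2$, so Hypothesis~\ref{hyp} holds. For (i), apply Theorem~\ref{thm:main}(i) to the $k$ summands in turn, each time passing to a further subsequence. A finite direct sum of norm convergent resolvents converges in norm. For (ii), first apply Theorem~\ref{thm:main}(ii) to the $m$th summand, and then apply (i) to the resulting sequence.
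\end{proof}

\end{document}
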